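# All-Loop Divergences of the Electroweak Chiral Lagrangian with N Scalar Singlets at Second Order in the Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ultraviolet divergences of the electroweak chiral Lagrangian with N scalar singlets are obtained in closed form at every loop order, to second order in the interactions and for any number of external fields. At one loop no expansion is made, and gauge-boson and fermion fluctuations are included. If the scalar curvature tensor vanishes at the vacuum, the formula gives the complete divergences of massless 2→2 scattering through three loops. These are evaluated for Goldstone scattering at arbitrary N. The results are compared with known one- and two-loop counterterms and, at every loop order, with an independent calculation from unitarity cuts.

*Keywords:* renormalization, background field method, Higgs effective theory, field-space geometry

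## 1 Motivation

The electroweak chiral Lagrangian describes the Higgs sector without assuming that the Higgs boson belongs to a doublet. Its version with N singlets (EWCLNh) also accommodates the extra light scalars of composite Higgs and dark matter models. The couplings are arbitrary functions of the singlets, and each loop order brings new counterterms.

For one singlet, the scalar loops were computed in [2] and the full one-loop divergence in [3,4]. Lindner and Muzakka [1] extended the one-loop scalar part to N singlets. Geometric one-loop formulas exist for scalars [5], gauge fields [6] and fermions [7], and the case of broken custodial symmetry and lepton number was treated recently [8].

Beyond one loop, Jenkins, Manohar, Naterop and Pagès found the general two-loop counterterm for scalar fluctuations [9]. Polyakov and Vladimirov derived a recursion for the leading logarithms of sigma models [10]. The leading logarithms follow from one-loop information and do not determine the simple poles, which give the beta functions. We know of no general result for the simple poles of this theory beyond two loops.

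Higher loops are more than a correction here. If the couplings of one and two Higgs bosons to $WW$ take their Standard Model (SM) values, massless Goldstone scattering vanishes at tree level and at one loop. Any remaining deviation first affects this process at two or more loops.

This work obtains three results.

1. The $\ell$-loop divergence for every $\ell$, at second order in the interactions, including fermion lines. This is the main result, Eq. (20).
2. The complete two- and three-loop divergences of massless Goldstone scattering when the curvature vanishes at the vacuum, Eq. (26).
3. The complete one-loop divergence of the EWCLNh, Eqs. (7), (10) and (11). It adds gauge and fermion loops to [1] and corrects the dependence on the singlet kinetic matrix.

The third result is an evaluation of established master formulas. To our knowledge, the first is new for $\ell\ge3$, as are its fermion-line terms for $\ell=2$ and the three-loop amplitude.

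Several tools are taken from earlier work. The geodesic expansion is due to [11]. Two-vertex graphs with many lines are standard in multicritical theories [12]. The relation between multiparticle cuts and renormalization is developed in [13], and the role of conformal primaries in phase space in [14]. The connection of multi-Higgs amplitudes to derivatives of the curvature appears in [15].

### 1.1 Outline

Section 2 fixes the notation. Section 3 treats one loop, and Section 4 generalizes to $\ell$ loops and evaluates the scattering amplitudes. Section 5 contains the crosschecks and the running of the counterterms.

## 2 Recap: Electroweak Chiral Lagrangian with N Singlets

### 2.1 The Compact EWCLNh

The leading-order Lagrangian is [1]

$$
\mathcal L=-\tfrac14\mathcal F^A_{\mu\nu}\mathcal F^{A\mu\nu}+\tfrac12A_{ij}\partial_\mu h^i\partial^\mu h^j+\tfrac{v^2}{4}F_U\langle L_\mu L^\mu\rangle-V+\bar\psi(i\gamma^\mu D_\mu-m)\psi .\tag{1}
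$$

Here $A_{ij}=\delta_{ij}+F_{ij}$, $L_\mu=iU(D_\mu U)^\dagger=L^a_\mu T^a$, and $m=\mathcal MP_R+\mathcal M^\dagger P_L$ with $\mathcal M=UM$. The functions $F_{ij},F_U,V,M$ depend on all singlets. We set $\tau_L=UT^3U^\dagger=\tau^aT^a$ and $\mathcal W=V+\bar\psi m\psi$. The fermion gauge generators, including the couplings, are $Q_A=Q^L_AP_L+Q^R_AP_R$.

The scalar kinetic terms combine into $\frac12G_{IJ}D_\mu\phi^ID^\mu\phi^J$, with $D_\mu\phi=\partial_\mu\phi+\mathsf A^A_\mu t_A$ and metric

$$
A_{ij}\,dh^idh^j+r^2d\Omega_3^2,\qquad r=v\sqrt{F_U}.\tag{2}
$$

We use an orthonormal frame for the Goldstone directions $a,b,\dots$ and contract singlet indices with $A_{ij}$. Then $(D_\mu\phi)^a=rL^a_\mu/2$. The Killing vectors are $t^a_{W^b}=gr\delta^{ab}/2$ and $t^a_B=-g'r\tau^a/2$.

Define $\kappa_i=\partial_ir$, $\kappa^2=\kappa_i\kappa^i$ and $\kappa_{ij}=\nabla_i\nabla_jr$. Let $\mathcal R$ be the curvature of $A_{ij}$. The nonzero curvature components of the warped product (2) are

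$$
\begin{gathered}
R_{ijkl}=\mathcal R_{ijkl},\qquad R_{aibj}=\delta_{ab}P_{ij},\qquad R_{abcd}=\rho\,E_{abcd},\\
P_{ij}=-\frac{\kappa_{ij}}r,\qquad \rho=\frac{1-\kappa^2}{r^2},\qquad E_{abcd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}.
\end{gathered}\tag{3}
$$

### 2.2 Geodesic Splitting of the Scalars

We write the full scalar field as $\exp_\phi(\eta)$, with background $\phi$ and fluctuation $\eta$ [11]. The gauge and fermion fluctuations $a_\mu$ and $\chi$ are split off linearly. The derivative of $\eta$ that is covariant under gauge transformations and changes of field coordinates is

$$
\begin{aligned}
\mathcal D_\mu\eta^a&=\partial_\mu\eta^a+\varepsilon^{abc}\eta^b\left(gW^c_\mu-\tfrac12L^c_\mu\right)+\tfrac12L^a_\mu\kappa_i\eta^i,\\
\mathcal D_\mu\eta^i&=\nabla_\mu\eta^i-\tfrac12\kappa^iL^a_\mu\eta^a .
\end{aligned}\tag{4}
$$

Its commutator is $(\Omega_{\mu\nu})^I{}_J=R^I{}_{JKL}D_\mu\phi^KD_\nu\phi^L+\mathcal F^A_{\mu\nu}\nabla_Jt^I_A$ [5].

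We work in $d=4-2\epsilon$ with minimal subtraction, so the counterterm is $-\mathcal L_{\rm div}$. Total derivatives are dropped.

### 2.3 't Hooft Master Formula

Consider the quadratic Lagrangian

$$
-\tfrac12\Phi\cdot(\mathcal D^2+\mathcal Y)\Phi+\bar\chi(i\gamma^\mu D_\mu-m)\chi+(\bar\chi\,\Gamma\cdot\Phi+\text{h.c.}),
$$

where the vector components of the bosonic field $\Phi$ are contracted with $-g_{\mu\nu}$. Its divergence is [16], [3, Eq. (20)]

$$
\begin{aligned}
32\pi^2\epsilon\,\mathcal L^{(1)}_{\rm div}&=\operatorname{tr}\left[\tfrac1{12}[\mathcal D_\mu,\mathcal D_\nu]^2+\tfrac12\mathcal Y^2\right]+I_\psi+\bar\Gamma\cdot(i\gamma^\mu\mathcal D_\mu+2m^\dagger)\Gamma,\\
I_\psi&=-\tfrac13\operatorname{tr}(Q^L_AQ^L_B+Q^R_AQ^R_B)\mathcal F^A_{\mu\nu}\mathcal F^{B\mu\nu}+2\operatorname{tr}\left[D_\mu\mathcal M^\dagger D^\mu\mathcal M-(\mathcal M^\dagger\mathcal M)^2\right].
\end{aligned}\tag{5}
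$$

Ghosts contribute to the first trace with weight $-2$.

## 3 Complete One-Loop Divergence

We add the gauge-fixing term $-\frac12(D^\mu a^A_\mu-t_A\cdot\eta)^2$, as in [3,6,8]. After a partial integration and use of the Killing equation, the only scalar–vector mixing left is $-2a^{A\mu}\eta\cdot\mathcal D_\mu t_A$. The scalar block of $\mathcal Y$ is $Y_{IJ}+t_{AI}t_{AJ}$, where

$$
Y_{IJ}=\nabla_I\nabla_J\mathcal W+R_{IKJL}D_\mu\phi^KD^\mu\phi^L .\tag{6}
$$

The vector block is $g_{\mu\nu}t_A\cdot t_B+2[D_\mu,D_\nu]_{AB}$, and the ghost operator is $D^2+t_A\cdot t_B$. The components of $-\Gamma$ are $\Theta_I=(\nabla_Im)\psi$ and $\gamma^\mu Q_A\psi$. Equation (5) gives

$$
\begin{aligned}
32\pi^2\epsilon\,\mathcal L^{(1)}_{\rm div}={}&I_s+I_g+I_\psi+\bar\Theta^I(i\gamma^\mu\mathcal D_\mu+2m^\dagger)\Theta_I\\
&+2\bar\psi\, i\gamma^\mu D_\mu Q_AQ_A\psi-8\left(\bar\psi_LQ^L_A\mathcal MQ^R_A\psi_R+\text{h.c.}\right),\\
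I_s={}&\tfrac1{12}\operatorname{tr}\Omega_{\mu\nu}\Omega^{\mu\nu}+\tfrac12\operatorname{tr}Y^2,\\
I_g={}&t^I_At^J_AY_{IJ}-4\,\mathcal D_\mu t_A\cdot\mathcal D^\mu t_A+\tfrac32(t_A\cdot t_B)^2-\tfrac{11}6\operatorname{tr}_{\rm adj}[D_\mu,D_\nu]^2 .
\end{aligned}\tag{7}
$$

To evaluate the traces, introduce

$$
\begin{gathered}
\Lambda=\langle L_\mu L^\mu\rangle,\qquad \mathcal F_{\pm\mu\nu}=gW_{\mu\nu}\pm g'B_{\mu\nu}\tau_L,\qquad \kappa_{i\mu}=\kappa_{ij}\partial_\mu h^j,\\
b=\frac{\kappa^i\partial_i\mathcal W}{r}-\frac{\bar\psi m\psi}{r^2}+P_{ij}\partial_\mu h^i\partial^\mu h^j,\qquad w_{ai}=2i\bar\psi_LT^aU\,\partial_i\!\left(\frac Mr\right)\psi_R+\text{h.c.}
\end{gathered}\tag{8}
$$

We use (3), $\nabla_aU=2iT^aU/r$, and $\nabla_a\nabla_bU=-\delta_{ab}U$ on the unit sphere. The components are

$$
\begin{aligned}
Y_{ab}&=\delta_{ab}\left[b-\tfrac12(\kappa^2-1)\Lambda\right]+\tfrac14(\kappa^2-1)L^a_\mu L^{b\mu},\qquad Y_{ai}=w_{ai}+\tfrac12\kappa_{i\mu}L^{a\mu},\\
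Y_{ij}&=\nabla_i\nabla_j\mathcal W+\mathcal R_{ikjl}\partial_\mu h^k\partial^\mu h^l-\tfrac12r\kappa_{ij}\Lambda,\\
\Omega^{ab}_{\mu\nu}&=\tfrac12\varepsilon^{abc}\mathcal F^c_{+\mu\nu}-\tfrac14(\kappa^2-1)(L^a_\mu L^b_\nu-L^a_\nu L^b_\mu),\\
\Omega^{ai}_{\mu\nu}&=\tfrac12\kappa^i\mathcal F^a_{-\mu\nu}+\tfrac12(\kappa^i{}_\mu L^a_\nu-\kappa^i{}_\nu L^a_\mu),\qquad \Omega^{ij}_{\mu\nu}=\mathcal R^{ij}{}_{kl}\partial_\mu h^k\partial_\nu h^l .
\end{aligned}\tag{9}
$$

With $L^a_\mu L^a_\nu=2\langle L_\mu L_\nu\rangle$, the traces become

$$
\begin{aligned}
I_s={}&-\tfrac1{12}\langle\mathcal F_+^2+\kappa^2\mathcal F_-^2\rangle-\tfrac i{12}(\kappa^2-1)\langle\mathcal F_{+\mu\nu}[L^\mu,L^\nu]\rangle-\tfrac16\partial^\mu\kappa^2\langle\mathcal F_{-\mu\nu}L^\nu\rangle\\
&+\tfrac1{12}(\kappa^2-1)^2\left(\Lambda^2+2\langle L_\mu L_\nu\rangle^2\right)-\left[(\kappa^2-1)b+\tfrac16\kappa_{i\mu}\kappa^{i\mu}\right]\Lambda+\tfrac23\kappa_{i\mu}\kappa^i{}_\nu\langle L^\mu L^\nu\rangle\\
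&+\tfrac32b^2+w_{ai}w_a{}^i+w_a{}^i\kappa_{i\mu}L^{a\mu}+\tfrac12Y_{ij}Y^{ij}-\tfrac1{12}\Omega_{ij\mu\nu}\Omega^{ij\mu\nu},
\end{aligned}\tag{10}
$$

$$
\begin{aligned}
I_g={}&\tfrac{22}3g^2\langle W_{\mu\nu}W^{\mu\nu}\rangle+11g_s^2\langle G_{\mu\nu}G^{\mu\nu}\rangle+\tfrac3{32}(3g^4+2g^2g'^2+g'^4)r^4\\
&+(3g^2+g'^2)\left[\tfrac14r^2b-\partial_\mu r\,\partial^\mu r\right]-\tfrac18r^2\left[6g^2(\kappa^2+1)+g'^2(\kappa^2+3)\right]\Lambda\\
&-\tfrac34g'^2(\kappa^2-1)r^2\langle\tau_LL_\mu\rangle^2 .
\end{aligned}\tag{11}
$$

Equations (7), (10) and (11) are the full one-loop divergence of (1).

## 4 Generalization to ℓ Loops

We say that a term has *order* $p$ if it contains $p$ factors taken from $R$, $V$, $m$ and the gauge couplings. These factors may carry any number of covariant derivatives.

The SM metric with free singlets is flat. Hence $R$ is of first order in $F_{ij}$ and in $F_U-(1+h^1/v)^2$, whose field dependence stays arbitrary. The whole scalar divergence $I_s$ has order two. We now compute all terms through order two for every $\ell\ge2$, and write $n=\ell+1$.

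### 4.1 Fluctuations of Arbitrary Degree

For tangent vectors $\xi,\zeta$, define

$$
R_k(\xi,\zeta)=(\nabla^k_\eta R)_{IKJL}\,\xi^I\eta^K\zeta^J\eta^L,\qquad \nabla_\eta^k=\eta^{I_1}\cdots\eta^{I_k}\nabla_{I_1}\cdots\nabla_{I_k}.\tag{12}
$$

This form is symmetric and satisfies $R_k(\eta,\zeta)=0$.

Let $J_\mu(\tau)$ be $D_\mu\phi$ evaluated on $\exp_\phi(\tau\eta)$. It is a Jacobi field, because variations of geodesics and Killing vectors are both Jacobi fields. In a parallel frame it obeys

$$
\xi\cdot J''_\mu=-\sum_k\frac{\tau^k}{k!}R_k(\xi,J_\mu),\qquad J_\mu(0)=D_\mu\phi,\qquad J'_\mu(0)=\mathcal D_\mu\eta .
$$

One iteration gives, up to $O(R^2)$,

$$
\tfrac12J(1)^2=\tfrac12(D\phi+\mathcal D\eta)^2-\sum_k\int_0^1\!d\tau\,(1-\tau)\frac{\tau^k}{k!}R_k(D_\mu\phi+\mathcal D_\mu\eta,\,D^\mu\phi+\tau\mathcal D^\mu\eta).\tag{13}
$$

The two integrals that occur equal $1/(k+2)!$ and $(k+1)/(k+3)!$. The first-order vertices with $n$ scalar or fermion fluctuations are therefore

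$$
-\mathcal L_n=\frac{Y}{n!}+\frac{X^\mu(\mathcal D_\mu\eta)}{(n-1)!}+\frac{Z(\mathcal D_\mu\eta,\mathcal D^\mu\eta)}{2(n-2)!}+\left[\frac{\bar\chi\,\Theta}{(n-1)!}+\frac{\bar\chi_L\,\Xi\,\chi_R}{(n-2)!}+\text{h.c.}\right],\tag{14}
$$

with

$$
\begin{gathered}
Y=\nabla_\eta^{\ell+1}\mathcal W+R_{\ell-1}(D_\mu\phi,D^\mu\phi),\qquad X^\mu(\zeta)=\frac{2\ell}{\ell+1}R_{\ell-2}(D^\mu\phi,\zeta),\\
Z(\xi,\zeta)=\frac{2(\ell-2)}{\ell}R_{\ell-3}(\xi,\zeta),\qquad \Theta=(\nabla_\eta^\ell m)\psi,\qquad \Xi=\nabla_\eta^{\ell-1}\mathcal M .
\end{gathered}\tag{15}
$$

The vertex $Z$ is absent at two loops. We identify each polynomial with its coefficient tensor, symmetrized in the indices contracted with $\eta$. For example, $Y=Y_{I_1\dots I_n}\eta^{I_1}\cdots\eta^{I_n}$. A dot denotes contraction of all corresponding indices.

### 4.2 Extracting the Divergences

Minimal counterterms are polynomial in the masses, so we treat $V$ and $m$ as insertions and use massless propagators. The graphs through order two are then restricted as follows.

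- A line that starts and ends at the same vertex is scaleless and has no logarithmic divergence. This removes all one-vertex graphs and all self-contractions.
- What remains at $\ell$ loops is a pair of first-order vertices joined by $n$ lines. The counterterms of its subgraphs enter only one-vertex graphs, so no subtraction is needed.
- Since $\nabla\nabla t\sim Rt$, a first-order vertex with a quantum gauge field or ghost has at most three quantum legs. The cubic ones have constant coefficients at this order. The two-loop graphs built from them carry no momentum and vanish.

Only the two-point function of (14) is left. We may compute it with ordinary derivatives and restore $\mathcal D_\mu$ by covariance, since reordering derivatives changes the result at order three.

A different background splitting changes the first-order vertices by terms proportional to $\Box\eta$ or $\Box\phi$. The former give scaleless graphs, and the latter amount to a field redefinition.

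Let $z=x-y$ and $\lambda=1-\epsilon$. The propagator is $\Delta(z)=\Gamma(\lambda)/[4\pi^{\lambda+1}(-z^2)^\lambda]$. Because $R_k(\eta,\zeta)=0$, the vertex at $x$ is unchanged by the replacement

$$
\partial_\mu\eta\;\to\;\hat\partial_\mu\eta=\partial_\mu\eta-(\partial^x_\mu\ln\Delta)\,\eta ,
$$

and the same holds at $y$. The new legs have the contractions

$$
\langle\hat\partial_\mu\eta(x)\,\eta(y)\rangle=0,\qquad \langle\hat\partial_\mu\eta(x)\,\hat\partial_\nu\eta(y)\rangle=\Delta\,\partial^x_\mu\partial^y_\nu\ln\Delta=\frac{2\lambda\Delta}{z^2}I_{\mu\nu},\tag{16}
$$

where $I_{\mu\nu}=g_{\mu\nu}-2z_\mu z_\nu/z^2$. Derivative legs thus contract only with derivative legs, and $Y$, $X$, $Z$ do not mix. Using $I_{\mu\nu}I^{\mu\nu}=d$, and marking tensors at $y$ with a prime, the scalar lines give

$$
S_{\rm eff}\supset\frac i2\int_{x,y}\Delta^n\left[\frac{Y\cdot Y'}{n!}+\frac{2\lambda I_{\mu\nu}}{z^2}\frac{X^\mu\cdot X'^\nu}{(n-1)!}+\frac{2\lambda^2d}{z^4}\frac{Z\cdot Z'}{(n-2)!}\right].\tag{17}
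$$

The fermion propagator is $i\gamma^\mu\partial_\mu\Delta$. Graphs with one or two fermion lines give

$$
S_{\rm eff}\supset i\int_{x,y}\left[\frac{\Delta^{n-1}}{(n-1)!}\,\bar\Theta\cdot(i\gamma^\mu\partial_\mu\Delta)\,\Theta'-\frac{2\Delta^{n-2}(\partial\Delta)^2}{(n-2)!}\operatorname{tr}\Xi^\dagger\cdot\Xi'\right].\tag{18}
$$

Every kernel in (17) and (18) is a derivative of $\Delta^n$. The pole will be simple, so the coefficients are needed only at $d=4$:

$$
\begin{gathered}
\frac{\Delta^nI_{\mu\nu}}{z^2}=\frac{n\,g_{\mu\nu}\Box-2(n-1)\partial_\mu\partial_\nu}{4n(n^2-1)}\Delta^n,\qquad \frac{\Delta^n}{z^4}=\frac{\Box^2\Delta^n}{16n^2(n^2-1)},\\
\Delta^{n-1}\partial_\mu\Delta=\frac{\partial_\mu\Delta^n}{n},\qquad \Delta^{n-2}(\partial\Delta)^2=\frac{\Box\Delta^n}{n(n-1)} .
\end{gathered}
$$

The Euclidean Fourier transform of $(z^2)^{-\alpha}$ is $\pi^{d/2}(p^2/4)^{\alpha-d/2}\,\Gamma(d/2-\alpha)/\Gamma(\alpha)$. For $\alpha=n\lambda$, the singular factor is $\Gamma(2-n+\ell\epsilon)\simeq(-1)^n/[(n-2)!\,\ell\epsilon]$. Hence

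$$
\frac{i\Delta^n}{n!}\bigg|_{\rm pole}=\mathcal N_\ell\,(-\Box)^{\ell-1}\delta(z),\qquad \mathcal N_\ell=\frac{1}{(16\pi^2)^\ell\,\epsilon\;(\ell!)^2\,(\ell+1)!}.\tag{19}
$$

Inserting this into (17) and (18) gives the main result:

$$
\boxed{\begin{aligned}
\mathcal L^{(\ell)}_{\rm div}=\mathcal N_\ell\bigg\{&\frac12\,Y\cdot(-\mathcal D^2)^{\ell-1}Y+\frac{Z\cdot(-\mathcal D^2)^{\ell+1}Z}{4(\ell+1)(\ell+2)}\\
&+\frac{X^\mu\cdot\left[(\ell+1)g_{\mu\nu}\mathcal D^2-2\ell\,\mathcal D_\mu\mathcal D_\nu\right](-\mathcal D^2)^{\ell-1}X^\nu}{4\ell(\ell+2)}\\
&+\bar\Theta\cdot i\gamma^\mu\mathcal D_\mu(-\mathcal D^2)^{\ell-1}\Theta+2\operatorname{tr}\Xi^\dagger\cdot(-\mathcal D^2)^\ell\,\Xi\bigg\}+(\text{order}\ge3).
\end{aligned}}\tag{20}
$$

It holds for every $\ell\ge2$, with the tensors (15) built from (3). The derivation did not use the special form (2), so it also applies to extensions by non-singlet scalars.

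### 4.3 Two-to-Two Scattering

We now set $V=m=0$ and switch off the gauge fields. This limit describes longitudinal vector bosons at high energy. Consider $\alpha\beta\to\gamma\delta$ in normal coordinates at the vacuum, and put $k=\ell-1$.

A vertex with fewer than two external legs carries null momentum and drops out of (20). With two legs, each of $Y,X,Z$ is linear in $\nabla^kR$. The parts symmetric in the two legs give an $s$-channel term proportional to $s^n$. The antisymmetric part of $X$ is a conserved current and gives $s^{n-1}(t-u)$.

At first order, $\nabla^kR$ has the irreducible Young symmetry $(n,2)$ [17]. By Pieri's rule, removing a symmetric pair of indices leaves $(n)$, $(n-1,1)$ and $(n-2,2)$ at most once each. Removing an antisymmetric pair leaves only $(n-1,1)$. There are thus at most four independent contractions, which we take to be

$$
\begin{aligned}
S_0&=\nabla^kR_{\alpha I\beta J}\cdot\nabla^kR_{\gamma I\delta J},& S_1&=\nabla_\alpha\nabla^{k-1}R_{\beta IJK}\cdot\nabla_\gamma\nabla^{k-1}R_{\delta IJK},\\
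S_A&=\nabla^kR_{\alpha\beta IJ}\cdot\nabla^kR_{\gamma\delta IJ},& S_2&=\nabla_\alpha\nabla_\beta\nabla^{k-2}R_{IJKL}\cdot\nabla_\gamma\nabla_\delta\nabla^{k-2}R_{IJKL}.
\end{aligned}\tag{21}
$$

Here $S_{0,1,2}$ are symmetrized in $\alpha\beta$ and in $\gamma\delta$, and $S_2$ is absent for $\ell=2$.

Their coefficients are universal, so a single test interaction fixes them. Take $\frac12f(h)(\partial\varphi^a)^2$ with $f=f_{i_1\dots i_n}h^{i_1}\cdots h^{i_n}/n!$. For $\eta=(\pi^a,\sigma^i)$,

$$
R_0(\xi,\zeta)=-\tfrac12\,\partial_i\partial_jf\,(\xi^a\sigma^i-\pi^a\xi^i)(\zeta^a\sigma^j-\pi^a\zeta^j).
$$

We factor out $\delta_{ab}\delta_{cd}\,f\cdot f$, $\delta_{ab}\,f_i\cdot f_j$ and $f_{ij}\cdot f_{kl}$ in the elastic $\varphi\varphi$, $\varphi h$ and $hh$ channels, respectively.

In the $\varphi h$ channel, $X^\mu$ is $h\,\partial^\mu\varphi$ times a tensor of squared norm $(n-1)/n$. In the $hh$ channel, $X^\mu=\partial^\mu\hat X$, and the two-leg matrix elements obey $\hat X\cdot\hat X=3(n-1)/[n(n-2)]$ and $Z\cdot Z=3(n-3)/(n-1)$. In units of $\mathcal N_\ell s^n$, the $s$-channel terms of (20) are:

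| Channel | $Y$ | $X$ | $Z$ | Sum | $(S_0,S_1,S_2,S_A)$ |
|---|---|---|---|---|---|
| $\varphi\varphi$ | $\frac14$ | $0$ | $0$ | $\frac14$ | $(\frac14,0,0,0)$ |
| $\varphi h$ | $\frac1{4n}$ | $\frac{nt+(n-1)s}{4n(n+1)s}$ | $0$ | $\frac{3s+t-u}{8(n+1)s}$ | $(\frac18,\frac18,0,\frac12)$ |
| $hh$ | $\frac3{2n(n-1)}$ | $\frac3{2n(n+1)}$ | $\frac{3(n-3)}{2n(n^2-1)}$ | $\frac9{2n(n+1)}$ | $(\frac34,\frac32,3,0)$ |

*Table 1: The test interaction.*

The resulting linear system is triangular. Its solution gives the second-order divergence for any scalar manifold:

$$
\mathcal T^{(\ell)}_{\rm div}=\mathcal N_\ell s^{\ell+1}\left[S_0-\frac{\ell-1}{\ell+2}S_1+\frac{(\ell-1)(\ell-2)}{4(\ell+1)(\ell+2)}S_2+\frac{t-u}{4(\ell+2)s}S_A\right]+(t,u\text{ channels}).\tag{22}
$$

The omitted orders can be absent altogether. Suppose that $\nabla^iR=0$ at the vacuum for all $i<j$. In normal coordinates, a vertex of order $p$ then has at least $2+p(j+2)$ legs. A connected graph with $n_e$ external legs satisfies $\sum_{\rm vertices}(\text{legs}-2)=2\ell+n_e-2$. Order three is therefore impossible, and (20) gives the **complete** divergence, whenever

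$$
2\ell+n_e<3j+8 .\tag{23}
$$

For $j=1$ and $n_e=4$, this covers all $\ell\le3$.

### 4.4 Goldstone Scattering at Three Loops

Let $R=0$ at the vacuum, which means $\kappa^2=1$ and $\kappa_{ij}=\mathcal R_{ijkl}=0$ there. Choose orthonormal singlet axes with $\kappa_i=\delta_{i1}$, and denote singlet covariant derivatives by semicolons. Then $P_{ij;k}$ is totally symmetric, $\rho_{;i}=0$, and $\rho_{;ij}=2P_{1i;j}/v$.

The connection mixes the frame vectors through $\nabla_ae_1=e_a/v$ and $\nabla_ae_b\supset-\delta_{ab}e_1/v$. This gives $\nabla_aR=0$. The nonzero second derivatives involving a Goldstone direction are

$$
\begin{gathered}
\nabla_e\nabla_fR=\frac{\delta_{ef}}v\nabla_1R,\qquad \nabla_e\nabla_kR_{abcj}=\frac{E_{abce}}vP_{1j;k},\qquad \nabla_e\nabla_kR_{aijl}=\frac{\delta_{ae}}vC_{ijlk},\\
C_{ijlk}=\mathcal R_{1ijl;k}-\delta_{1j}P_{il;k}+\delta_{1l}P_{ij;k}.
\end{gathered}\tag{24}
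$$

Define $\Pi_0=\delta_{ab}\delta_{cd}$, $\Pi_\pm=\frac12(\delta_{ac}\delta_{bd}\pm\delta_{ad}\delta_{bc})$ and $\omega=P_{ij;1}P_{ij;1}/v^2$. Let $|\cdot|^2$ be the sum of squared components. For $\varphi^a\varphi^b\to\varphi^c\varphi^d$ at $\ell=3$, the contractions are

$$
\begin{aligned}
S_0&=\left(|P_{ij;kl}|^2+11\omega\right)\Pi_0+8\omega\,\Pi_+,& S_1&=\left(2\omega+|C|^2/v^2\right)\Pi_0+4\omega\,\Pi_+,\\
S_2&=\left(12\omega+|\mathcal R_{ijkl;1}|^2/v^2\right)\Pi_0,& S_A&=32\omega\,\Pi_- .
\end{aligned}\tag{25}
$$

At $\ell=2$, only $S_0=|P_{ij;k}|^2\,\Pi_0$ survives.

Write $\mathcal T=\delta_{ab}\delta_{cd}\,\mathcal A(s,t,u)+\text{crossings}$. The tree and one-loop amplitudes vanish. The complete two- and three-loop divergences for arbitrary N are

$$
\begin{aligned}
\mathcal A^{(2)}_{\rm div}&=\frac{|P_{ij;k}|^2\,s^3}{24(16\pi^2)^2\epsilon},\\
\mathcal A^{(3)}_{\rm div}&=\frac1{864(16\pi^2)^3\epsilon}\bigg\{\left[|P_{ij;kl}|^2+\frac{21}2\omega-\frac{2|C|^2}{5v^2}+\frac{|\mathcal R_{ijkl;1}|^2}{40v^2}\right]s^4\\
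&\hspace{8em}+\frac45\,\omega\left[t^3(3t-2u)+u^3(3u-2t)\right]\bigg\}.
\end{aligned}\tag{26}
$$

For one canonical singlet, take $F_U=(1+h/v)^2+F_3(h/v)^3+F_4(h/v)^4+\dots$ Then $P'=-3F_3/v^3$ and $P''=-6(2F_4-3F_3)/v^4$, so that

$$
\begin{aligned}
\mathcal A^{(2)}_{\rm div}&=\frac{3F_3^2\,s^3}{8(16\pi^2)^2\epsilon\,v^6},\\
\mathcal A^{(3)}_{\rm div}&=\frac1{(16\pi^2)^3\epsilon\,v^8}\left\{\left[\frac{(2F_4-3F_3)^2}{24}+\frac{7F_3^2}{64}\right]s^4+\frac{F_3^2}{120}\left[t^3(3t-2u)+u^3(3u-2t)\right]\right\}.
\end{aligned}\tag{27}
$$

The combination $2F_4-3F_3$ is familiar from four-Higgs production [18].

## 5 Crosschecks

### 5.1 Matching to One- and Two-Loop Results

For one canonical singlet, $I_s+I_g$ reproduces the bosonic-loop terms of [3]. For $F_{ij}=0$, $I_s$ agrees with [1], provided $\tau_L$ is normalized as here and a generator $T^a$ is restored in one of its four-fermion terms.

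For field-dependent $F_{ij}$ the results differ, and a simple case decides between them. Take $N=1$, $F_U=1$, $V=M=0$ and $F_{11}=ch^2$. The singlet is then a free field in a nonlinear coordinate, and (10) correctly contains no $(\partial h)^4$ term. The matrix $\mathcal S^{ij}$ printed in [1] equals $3c(\partial h)^2$ at $h=0$. It would add $\frac92c^2(\partial h)^4$ to $I_s$, which does not vanish on shell.

Equation (20) can be continued to $\ell=1$, with the connection in the role of $X_\mu$ and with $Z=0$. Since $\mathcal N_1=1/(32\pi^2\epsilon)$, it returns the $Y^2$, $\Omega^2$, $\bar\Theta\gamma^\mu\mathcal D_\mu\Theta$ and $|D\mathcal M|^2$ terms of (7).

At $\ell=2$, the cubic vertices of [9] are $A=-Y/6$ and $A^\mu=-X^\mu/2$. Equation (20) gives the scalar counterterm

$$
\frac1{(16\pi^2)^2\epsilon}\left[-\frac34(\mathcal D_\mu A)^2+\frac1{64}(\mathcal D^2A^\mu)^2-\frac1{48}(\mathcal D_\nu\mathcal D_\mu A^\mu)^2\right].\tag{28}
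$$

These are the coefficients $a_{1,1}$, $a_{5,1}$ and $a_{5,2}$ in Table 5 of the first paper of [9], which are all of its second-order terms.

### 5.2 Diagrammatic Checks

We now recompute the poles from ordinary Feynman rules, without the geodesic expansion. An $\ell$-loop pole is accompanied by $(-s)^{-\ell\epsilon}$. It therefore equals the $n$-particle cut $\int d\Phi_n\,\mathcal T_L\mathcal T_R$ divided by $2\pi\ell\epsilon$.

The massless phase-space volume is $2\pi s^{n-2}/[(16\pi^2)^{n-1}(n-1)!(n-2)!]$. The pole is thus $n!\,\mathcal N_\ell\,s^{n-2}\,\overline{\mathcal T_L\mathcal T_R}$ divided by the symmetry factor, where the bar is the phase-space average.

For cut momenta $q_i$, let $x_i=2q_i^0/\sqrt s$ in the center-of-mass frame and $y=2q_1\cdot q_2/s$. The density of $x_1$ is proportional to $x_1(1-x_1)^{n-3}$. Applying this once more in the rest frame of the other $n-1$ particles gives

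$$
\overline{x^2}=\frac6{n(n+1)},\qquad \overline y=\frac2{n(n-1)},\qquad \overline{y^2}=\frac13\,\overline{x^2}\big|_n\,\overline{x^2}\big|_{n-1}=\frac{12}{n^2(n^2-1)}.\tag{29}
$$

**Every loop order.** The test interaction has the vertex $-(p\cdot q)\,\delta_{ab}f_{i_1\dots i_n}$, with incoming Goldstone momenta $p,q$. With $\cos\theta=(t-u)/s$, the three channels give

$$
\frac14,\qquad \frac n{16}\,\overline{x^2}\left(1+\frac{\cos\theta}3\right)=\frac{3+\cos\theta}{8(n+1)},\qquad \frac{3n(n-1)}8\,\overline{y^2}=\frac9{2n(n+1)} .
$$

These equal the sums in Table 1, which tests all three scalar coefficients of (20) for every $\ell$. The fermion spin sums give $n\,\overline{q_1^\mu}=\sum_iq_i^\mu$ and $n(n-1)s\,\overline y=2s$, confirming the remaining two.

**Three loops.** Equation (27) provides a test of (22) that was not used to fix its coefficients. Set $v=1$ and use Cartesian fields, with $1+h=\sqrt{(1+\sigma)^2+\pi^2}$. On shell, the six-leg vertices are

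$$
\tfrac14(2F_4-3F_3)\,\sigma^4(\partial\pi)^2+\tfrac34F_3\,\sigma^2\pi^2(\partial\pi)^2 .
$$

In units of $\mathcal N_3s^4$, the $\sigma^4$ cut gives $36(2F_4-3F_3)^2\,\Pi_0$, which is $P''^2\,\Pi_0$. The amplitude into $\pi^c(q_1)\pi^d(q_2)\sigma\sigma$ is

$$
-3F_3s\left[(1+y)\Pi_0-(x_1+x_2)\Pi_++(x_1\cos\theta_1-x_2\cos\theta_2)\Pi_-\right],
$$

where $\theta_i$ is measured from the first incoming momentum.

At $n=4$, momentum conservation and (29) give $\overline{x_1x_2}=7/30$, $\overline{x_1y}=1/10$ and $4\,\overline{\vec q_1\cdot\vec q_2}/s=-1/10$. The cut becomes

$$
54F_3^2\left[\tfrac74\Pi_0+\tfrac{16}{15}\Pi_++\tfrac4{15}\cos\theta\,\Pi_-\right]=\omega\left[\tfrac{21}2\Pi_0+\tfrac{32}5\Pi_++\tfrac85\cos\theta\,\Pi_-\right].
$$

All three structures agree with (22) and (25).

### 5.3 Running of the Operator Coefficients

Subtracting a pole $\Gamma(\mu^2/{-s})^{\ell\epsilon}/\epsilon$ leaves $\ell\,\Gamma\ln(\mu^2/{-s})$. The running induced by (1) is therefore, at second order and up to field redefinitions,

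$$
\mu\frac{d\mathcal L^r}{d\mu}=-2\epsilon\sum_{\ell\ge1}\ell\,\mathcal L^{(\ell)}_{\rm div}.\tag{30}
$$

For four identical scalars along a direction $e$, this running has a fixed sign. The two-leg matrix elements are $Y=-sY_e$ with $Y_e=R_{\ell-1}(e,e)$, a gradient $X^\mu=\partial^\mu\hat X_e$, and $Z_e$. Equation (20) gives

$$
\mathcal T^{(\ell)}_{\rm div}=\mathcal N_\ell\left[Y_e\cdot Y_e+\frac{(\ell-1)\,\hat X_e\cdot\hat X_e}{2\ell(\ell+2)}+\frac{Z_e\cdot Z_e}{2(\ell+1)(\ell+2)}\right](s^n+t^n+u^n).\tag{31}
$$

The bracket is nonnegative. At second order, the coefficient of $s^n+t^n+u^n$ thus cannot decrease toward the infrared, at any loop order. A related sign theorem at one loop is given in [19].

Now let $\nabla^jR$ be the first nonvanishing derivative at the vacuum. Then $R_j(e,e)\ne0$ for some $e$. Otherwise the Jacobi equation would make the normal-coordinate metric flat through degree $j+2$, forcing $\nabla^jR=0$.

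By the counting that led to (23), lower loop orders vanish and (31) is complete at $\ell=j+1$. Massless 2→2 scattering therefore first diverges at exactly $j+1$ loops. For analytic $F_{ij}$ and $F_U$, it is finite to all orders if and only if the scalar manifold is flat.

## 6 Conclusions

The one-loop divergence of the EWCLNh is a quadratic form in covariant vertices when only scalars fluctuate. Equation (20) extends this form to every loop order and includes fermion lines. It yields the complete three-loop divergence of massless 2→2 scattering when the curvature vanishes at the vacuum, and it fixes the loop order at which any curved scalar sector first needs a four-point counterterm. At one loop, all fluctuations have been included without expansion.

For $\ell\ge2$, terms of order three and higher have not been computed here. At two loops their scalar part is available from [9]. They matter in particular for symmetric-space composite Higgs models, where $\nabla R=0$ and (22) vanishes beyond one loop.

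## References

[1] A. Lindner, K. F. Muzakka, arXiv:2201.04347.

[2] F.-K. Guo, P. Ruiz-Femenía, J. J. Sanz-Cillero, arXiv:1506.04204.

[3] G. Buchalla, O. Catà, A. Celis, M. Knecht, C. Krause, arXiv:1710.06412.

[4] R. Alonso, K. Kanshin, S. Saa, arXiv:1710.06848.

[5] R. Alonso, E. E. Jenkins, A. V. Manohar, arXiv:1511.00724 and arXiv:1605.03602.

[6] A. Helset, E. E. Jenkins, A. V. Manohar, arXiv:2212.03253.

[7] B. Assi, A. Helset, A. V. Manohar, J. Pagès, C.-H. Shen, arXiv:2307.03187; B. Assi, A. Helset, J. Pagès, C.-H. Shen, arXiv:2504.18537.

[8] H. Song, arXiv:2612.27988.

[9] E. E. Jenkins, A. V. Manohar, L. Naterop, J. Pagès, arXiv:2308.06315 and arXiv:2310.19883.

[10] M. V. Polyakov, A. A. Vladimirov, arXiv:1012.4205.

[11] J. Honerkamp, Nucl. Phys. B 36 (1972) 130; L. Alvarez-Gaumé, D. Z. Freedman, S. Mukhi, Ann. Phys. 134 (1981) 85.

[12] J. O'Dwyer, H. Osborn, arXiv:0708.2697; M. Safari, G. P. Vacca, arXiv:1711.08685.

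[13] S. Caron-Huot, M. Wilhelm, arXiv:1607.06448; Z. Bern, J. Parra-Martinez, E. Sawyer, arXiv:1910.05831; W. Cao, F. Herzog, T. Melia, J. Roosmale Nepveu, arXiv:2303.07391.

[14] B. Henning, T. Melia, arXiv:1902.06754; N. Craig, B. Henning, M. Stadlbauer, arXiv:2610.36052.

[15] T. Cohen, N. Craig, X. Lu, D. Sutherland, arXiv:2108.03240.

[16] G. 't Hooft, Nucl. Phys. B 62 (1973) 444.

[17] S. A. Fulling, R. C. King, B. G. Wybourne, C. J. Cummins, Class. Quantum Grav. 9 (1992) 1151.

[18] R. L. Delgado, R. Gómez-Ambrosio, J. Martínez-Martín, A. Salas-Bernárdez, J. J. Sanz-Cillero, arXiv:2311.04280.

[19] Y.-P. Liao, J. Roosmale Nepveu, C.-H. Shen, arXiv:2505.02910.
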